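\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\title{The closed topological vertex via a smoothing of the triple point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\overline{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We give a short proof of the formula of Bryan and Karp for the local
Gromov-Witten invariants of the closed topological vertex, in all genera
and degrees. Three explicit equations deform the vertex to a single
$(-1,-1)$-curve, and the stable maps must follow it because a regular
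function on a complete connected curve is constant.
\end{abstract}

\maketitle

\section{Introduction}

The closed topological vertex is a curve $C=C_1\cup C_2\cup C_3$ in a
Calabi-Yau threefold $Y$ whose components are smooth rational curves that
share one point and are otherwise disjoint. Once its formal neighborhood is
specified (Assumption~\ref{ass}), the genus $g$ stable maps covering each
$C_i$ with degree $d_i$ make a well defined contribution
$N^g_{d_1,d_2,d_3}(C)$ to the Gromov-Witten theory of $Y$. We give a new
proof of the following result.

\begin{theorem}[Bryan--Karp \cite{BK}]\label{thm: main}
Let $g\geq 0$, and let $d_1,d_2,d_3\geq 0$ be not all zero. If the non-zero
$d_i$ have a common value $d$, then
\[
N^g_{d_1,d_2,d_3}(C)=N^g_{d,0,0}(C).
\]
In every other case $N^g_{d_1,d_2,d_3}(C)=0$.
\end{theorem}

Each $C_i$ is a $(-1,-1)$-curve, meaning a smooth rational curve with
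normal bundle $\O(-1)^{\oplus 2}$. Thus $N^g_{d,0,0}(C)$ is the multiple
cover contribution
\[
c_g(d)=\frac{|(2g-1)B_{2g}|}{(2g)!}\,d^{2g-3}
\]
found by Faber and Pandharipande \cite{FP}, where the $B_{2g}$ are the
Bernoulli numbers. The case of two non-zero degrees is due to Bryan, Katz,
and Leung \cite{BKL}. It is quoted in \cite{BK}, and we reprove it here.

For three non-zero degrees, Bryan and Karp pass to a blowup of $\P^3$ at
six points and prove a Cremona symmetry of its invariants by studying nef
divisors on a further blowup along six lines. Karp, Liu, and Mari\~no
\cite{KLM} and Su{\l}kowski \cite{Su} later evaluated the invariants with
the topological vertex of \cite{AKMV}. The result is also contained in the
$\mathbb{Z}_2\times\mathbb{Z}_2$ case of the quantum McKay correspondence
of Bryan and Gholampour \cite{BG}, whose proof combines localization,
degeneration, and the versal deformations of ADE surfaces.

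Our proof uses none of these tools. It rests on the following criterion,
which is a direct consequence of deformation invariance. Write $x_i$,
$s_j$, and $t$ for the coordinates on $(\P^1)^n\times\C^k\times\C$. The
\emph{multidegree} of a map $f$ from a curve to this space is the list of
degrees of the maps $x_i\circ f$.

\begin{theorem}\label{thm: criterion}
Let $\cY\subset(\P^1)^n\times\C^k\times\C$ be a closed subscheme such that
$t:\cY\to\C$ is a smooth family of Calabi-Yau threefolds $Y_t$, and let
$Z_t\subset Y_t$ be the locus $s_1=\dots=s_k=0$. Suppose that
\begin{itemize}
\item[(a)] each $s_j$ vanishes on one of the sets $\cY\cap\{x_i=\infty\}$;
\item[(b)] $Z_1$ is a $(-1,-1)$-curve of multidegree $(1,\dots,1)$.
\end{itemize}
Let $\bd=(d_1,\dots,d_n)$ with all $d_i>0$. Then every stable map to $Y_0$
of multidegree $\bd$ has image in $Z_0$, and
\[
\deg\,[\M_g(Y_0,\bd)]^{\vir}=
\begin{cases}
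c_g(d)&\text{if }\bd=(d,\dots,d),\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

We apply this to the family
\begin{equation}\label{eq: family}
\begin{aligned}
s_1&=t^2+(x_2-t)\,x_3,\\
s_2&=t^2+(x_3-t)\,x_1,\\
s_3&=t^2+(x_1-t)\,x_2.
\end{aligned}
\end{equation}
Here $Z_0$ is the closed vertex, while $Z_1$ parametrizes the orbits of the
order three M\"obius transformation $x\mapsto 1/(1-x)$, each with a chosen
starting point.

The idea of deforming a configuration into $(-1,-1)$-curves is not new. It
appears in Friedman's work \cite{Fr}, and it was used to compute local
invariants of contractible curves in \cite{BKL} (see also \cite{NW}). The
use of a map to an affine variety to confine the complete curves also comes
from \cite{BKL}. The curve of multidegree $(1,1,1)$ through three points of
$(\P^1)^3$ occurs in an example of Karp and Ranganathan \cite{KR}, who
match it with the twisted cubic through six points of $\P^3$. What we add
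is the family \eqref{eq: family} together with condition (a). That
condition gives compactness of the moduli spaces and locates all the stable
maps in one step, although $C$ is not an isolated curve in its threefold.

\section{Local invariants}\label{sec: local}

In this paper a Calabi-Yau threefold is a smooth quasi-projective complex
threefold with trivial canonical bundle, and stable maps have connected
domains. Let $Z$ be a complete curve in such a threefold $Y$. When the maps
with image in $Z$ form an open and closed part of $\M_g(Y,\beta)$, the
degree of the virtual class of that part is called a \emph{local invariant}
of $Z$. It is determined by the formal neighborhood of $Z$. We need two
standard facts.

\smallskip
\emph{Deformation invariance.} Let $\cY\to\C$ be a smooth quasi-projective
family of Calabi-Yau threefolds, and let $\cM$ be an open and closed
substack of the stack of genus $g$ stable maps to its fibers. If $\cM$ is
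proper over $\C$, then $\deg[\cM_t]^{\vir}$ does not depend on $t$. Indeed,
the classes $[\cM_t]^{\vir}$ are the Gysin restrictions of a single class
in $A_1(\cM)$ (\cite[Proposition~7.2]{BF}; see also \cite{LT}), and the
pushforward of that class is a multiple of $[\C]$.

\smallskip
\emph{Multiple covers.} The genus $g$, degree $d$ local invariant of a
$(-1,-1)$-curve in any Calabi-Yau threefold is $c_g(d)$
(\cite[Theorem~3]{FP}; see also \cite[Section~2]{BKL}). For
Theorem~\ref{thm: main} it matters only that this number is the same for
all $(-1,-1)$-curves.

\smallskip
The invariants of the closed vertex are defined using one formal
neighborhood when all three degrees are positive, and another when just two
are. We write out the two neighborhoods of \cite[Assumption~1]{BK} in
coordinates.

\begin{assumption}\label{ass}
Each $C_i$ is a $(-1,-1)$-curve, and the following hold.
\begin{itemize}
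\item[(i)] If $d_1,d_2,d_3>0$, the formal neighborhood of $C$ is that of
the closure of the three coordinate axes in the threefold obtained from
$\C^3$ by attaching three more copies of $\C^3$, with coordinates
\[
(1/x_i,\ x_ix_{i+1},\ x_ix_{i+2}),\qquad i\in\mathbb{Z}/3.
\]
\item[(ii)] If exactly one degree is zero, say $d_3$, then $C_1\cup C_2$ is
a generic contractible chain. That is, it is the exceptional curve in the
resolution of a germ $a_1a_2=f_1f_2f_3$ given by the closure of the graph
of $(a_1/f_1,\,a_2/f_2)$, where $f_1,f_2,f_3$ define smooth, pairwise
transverse curves in $(\C^2,0)$.
\end{itemize}
\end{assumption}

Part (i) says that the coordinates at the triple point serve as base and
fiber coordinates for all three normal bundles at once. Bryan and Karp
realize this by blowing up $\P^3$ twice at the infinite point of each axis.
Along the first axis, their two blowups turn the coordinates
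$(1/x_1,x_2/x_1,x_3/x_1)$ into $(1/x_1,x_2,x_3)$ and then into
$(1/x_1,x_1x_2,x_1x_3)$, as in (i). For part (ii) they require
contractibility and refer to \cite[Section~2]{BKL}, where the chains are
generic. Remark~\ref{rem: generic} shows that genericity is necessary.

\section{The closed vertex and a family of complete intersections}
\label{sec: families}

An equation involving the $x_i$ is extended to $x_i\in\P^1$ by writing
$x_i=\lambda_i/\mu_i$ and clearing denominators. For example, the last
equation of \eqref{eq: family} means
\[
(s_3-t^2)\mu_1\mu_2=(\lambda_1-t\mu_1)\lambda_2 .
\]

\begin{proposition}\label{prop: three}
The subscheme $\cY\subset(\P^1)^3\times\C^3\times\C$ defined by
\eqref{eq: family} satisfies the hypotheses of
Theorem~\ref{thm: criterion}, and $Z_0\subset Y_0$ is the configuration of
Assumption~\ref{ass}(i).
\end{proposition}

\textsc{Proof:} Where all the $x_i$ are finite, $\cY$ is a graph, with
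coordinates $(x_1,x_2,x_3,t)$. The equations are cyclically symmetric, so
it remains to describe $\cY$ near $x_1=\infty$. On the open set where
$x_1\neq 0,t$, put
\[
u=\frac1{x_1},\qquad v=\frac{s_3-t^2}{1-tu},\qquad w=s_2-t^2.
\]
There the last two equations of \eqref{eq: family} are equivalent to
\begin{equation}\label{eq: chart}
x_2=uv,\qquad x_3=t+uw.
\end{equation}
In particular $x_2$ and $x_3$ are finite, and the first equation just
defines $s_1$. So $(u,v,w,t)$ are coordinates on this part of $\cY$,
subject only to $tu\neq1$. Hence $\cY$ is smooth over $\C$. Its fibers are
Calabi-Yau, since on each of them
$dx_1\wedge dx_2\wedge dx_3=-du\wedge dv\wedge dw$.

If $x_1=\infty$, then \eqref{eq: chart} gives $x_2=0$ and $x_3=t$, so
\[
s_1=t^2+(0-t)\,t=0.
\]
By symmetry $s_i$ vanishes wherever $x_i=\infty$, which is condition (a).

For $t=0$ we have $(u,v,w)=(1/x_1,x_1x_2,x_1x_3)$, so $Y_0$ is the
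threefold of Assumption~\ref{ass}(i). The locus $Z_0$ is given by
$x_2x_3=x_3x_1=x_1x_2=0$ and is the closure of the three axes.

For $t=1$ the equations of $Z_1$ say that $x_{i+1}=\sigma(x_i)$ for all
$i\in\mathbb{Z}/3$, where $\sigma(x)=1/(1-x)$. Since $\sigma^3$ is the
identity, $Z_1$ projects isomorphically onto
\[
\Gamma=\{(x,\sigma(x),\sigma^2(x)):x\in\P^1\}\subset(\P^1)^3.
\]
Up to automorphisms of the factors, $\Gamma$ is the diagonal. It therefore
has multidegree $(1,1,1)$ and normal bundle
$T_{\P^1}^{\oplus2}=\O(2)^{\oplus2}$.

The projection $Y_1\to(\P^1)^3$ is an isomorphism over $\C^3$. Near
$x_1=\infty$ it is given by
\[
(1/x_1,\ x_2,\ x_3-1)=(u,\ uv,\ uw),
\]
which is a standard chart for the blowup of the point $(\infty,0,1)$. Thus
$Z_1$ has the same normal bundle as the proper transform of $\Gamma$ under
the blowup of its three points $(\infty,0,1)$, $(1,\infty,0)$,
$(0,1,\infty)$. Blowing up a point of a smooth rational curve twists its
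normal bundle by $\O(-1)$. So $Z_1$ has normal bundle $\O(2-3)^{\oplus2}$,
which is condition (b). \qed

\medskip
The family for two components is the $A_2$ case of the deformation used in
\cite{BKL}, written out in equations.

\begin{proposition}\label{prop: two}
Give $\C^4$ the coordinates $(s_1,s_2,a_1,a_2)$. The subscheme
$\cY\subset(\P^1)^2\times\C^4\times\C$ defined by
\begin{equation}\label{eq: two}
a_1=x_1s_1,\qquad a_2=x_2s_2,\qquad x_1x_2=s_1+s_2+t
\end{equation}
satisfies the hypotheses of Theorem~\ref{thm: criterion}, with $a_1,a_2$ in
the roles of $s_3,s_4$. The curve $Z_0\subset Y_0$ has the neighborhood of
Assumption~\ref{ass}(ii).
\end{proposition}

\textsc{Proof:} Where $x_1$ and $x_2$ are finite, $(x_1,x_2,s_1,t)$ are
coordinates on $\cY$. Where $x_1\neq0$, put $u=1/x_1$. The equations become
\[
s_1=ua_1,\qquad x_2=u(ua_1+s_2+t),\qquad a_2=x_2s_2,
\]
so $(u,a_1,s_2,t)$ are coordinates. On a fiber,
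$dx_1\wedge dx_2\wedge ds_1=du\wedge da_1\wedge ds_2$. At $u=0$ we get
$s_1=a_2=0$. The same statements hold with the indices exchanged, and the
exchange preserves the three-form. So $\cY$ is a smooth family of
Calabi-Yau threefolds satisfying (a).

The locus $Z_t$ is the curve $x_1x_2=t$, of multidegree $(1,1)$. For $t=1$
it is a smooth rational curve, covered by the charts $x_1\neq0$ and
$x_2\neq0$. Its normal coordinates in these charts are $(a_1,s_2)$ and
$(s_1,a_2)$, and they are related by $(a_1,s_2)=(x_1s_1,\,a_2/x_2)$. Since
$1/x_2=x_1$ along $Z_1$, this is the transition rule of
$\O(-1)^{\oplus2}$, and (b) holds.

Finally, $Y_0$ is irreducible, so it is the closure of the graph of
$(a_1/s_1,a_2/s_2)$ over $a_1a_2=s_1s_2(s_1+s_2)$. In
Assumption~\ref{ass}(ii), transversality gives $f_3=e_1f_1+e_2f_2$ with
units $e_1,e_2$. Taking $s_i=e_if_i$ as coordinates and replacing $a_i$ by
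$e_ia_i$ identifies that resolution with the germ of $Y_0$ along $Z_0$.
\qed

\section{Evaluating the invariants $N^g_{d_1,d_2,d_3}(C)$}
\label{sec: evaluating}

Theorem~\ref{thm: main} now follows from Theorem~\ref{thm: criterion},
whose proof is in the next section. Let $n$ be the number of non-zero
degrees, and label the components so that these are $\bd=(d_1,\dots,d_n)$.
If $n=1$, the invariant is $c_g(d_1)$ by the multiple cover formula.

If $n=3$ or $n=2$, take the family of Proposition~\ref{prop: three} or
Proposition~\ref{prop: two} respectively. Then $Z_0=C_1\cup\dots\cup C_n$
has the required formal neighborhood. Since $C_i$ is the $x_i$-axis, a map
to $Z_0$ has multidegree $\bd$ exactly when it has degree $d_i$ over each
$C_i$. By Theorem~\ref{thm: criterion}, every point of $\M_g(Y_0,\bd)$ is
such a map, so
\[
N^g_{d_1,d_2,d_3}(C)=\deg\,[\M_g(Y_0,\bd)]^{\vir}.
\]
By the same theorem, this number is $c_g(d)=N^g_{d,0,0}(C)$ if
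$\bd=(d,\dots,d)$, and is zero otherwise. \qed

\section{Stable maps and regular functions}\label{sec: functions}

\textsc{Proof of Theorem~\ref{thm: criterion}:} Let $f:\Sigma\to Y_t$ be a
stable map of multidegree $\bd$, for any $t$. Given $j$, choose $i$ as in
(a). Since $d_i>0$, the map $x_i\circ f:\Sigma\to\P^1$ takes the value
$\infty$ somewhere, and $s_j\circ f$ vanishes at that point. But
$s_j\circ f$ is a regular function on a complete connected curve, so it is
constant, and hence zero. Therefore $f(\Sigma)\subset Z_t$.

The stacks $\M_g(Y_t,\bd)$ are the fibers over $\C$ of the closed substack
\[
\cM\subset\M_g\big((\P^1)^n,\bd\big)\times\C^k\times\C
\]
of maps that factor through $\cY$. We have just shown that $\cM$ is
supported over $0\in\C^k$. The first factor is proper, so $\cM$ is proper
over $\C$, and deformation invariance gives
\[
\deg\,[\M_g(Y_0,\bd)]^{\vir}=\deg\,[\M_g(Y_1,\bd)]^{\vir}.
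\]
Every map on the right has image $Z_1$. By (b) there is no such map unless
$\bd=(d,\dots,d)$. In that case the right side is the degree $d$ local
invariant of a $(-1,-1)$-curve, which is $c_g(d)$. \qed

\begin{remark}\label{rem: generic}
Theorem~\ref{thm: main} fails for contractible chains that are not generic.
Fix $m\geq2$, add a coordinate $r\in\C$, and replace the last equation of
\eqref{eq: two} by
\[
x_1x_2=r,\qquad r^m=s_1+s_2+t.
\]
Each fiber is covered by a chart with coordinates $(x_1,x_2,s_1)$, or
equally $(x_1,x_2,s_2)$, and two charts with coordinates
$(1/x_i,\,x_1x_2,\,x_is_i)$. So we again have a smooth Calabi-Yau family in
which $Z_0$ is a chain of two $(-1,-1)$-curves. This chain contracts to the
isolated singularity $a_1a_2=s_1(r^m-s_1)r$. The locus $s_i=a_i=0$ is
$\{x_1x_2=r,\ r^m=t\}$. It is proper over $\C$, so the argument above still
applies. Now $Z_1$ consists of $m$ disjoint curves of multidegree $(1,1)$,
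each a $(-1,-1)$-curve by the computation in Proposition~\ref{prop: two}.
The degree $(d,d)$ local invariant of this chain is therefore $m\,c_g(d)$.
\end{remark}

\end{document}
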